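\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{{\rm tr}}
\newcommand{\GA}{{\rm GA}}
\newcommand{\slower}{\underline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{{\mathscr Y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}

\begin{document}

\title[Sofic dimension of amalgamated free products]
{A short proof of the amalgamated free product formula for sofic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the formula of Dykema, Kerr, and Pichot for the sofic
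dimension of a free product of groups amalgamated over an amenable subgroup. The argument extends to
measure-preserving actions of such products, which need be neither free nor ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Several numerical invariants of infinite groups behave like a number of generators. One expects such
an invariant to be additive over free products, with a correction for whatever the factors have in
common. When the common part is amenable, this was confirmed for cost by Gaboriau \cite{Gab00} and,
under a regularity hypothesis, for free entropy dimension by Brown, Dykema, and Jung \cite{BDJ08}.

Sofic dimension is an invariant of this kind. It records how many approximately free approximate actions
a group has on a large finite set. It was introduced by Dykema, Kerr, and Pichot \cite{DKP11,DKP14}
and, for groups, independently by Ab\'ert, Bowen, and Nikolov. The main theorem of \cite{DKP14}, Theorem~4.10
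there, states that if $G_1$ and $G_2$ are approximation regular countable groups sharing an amenable
subgroup $H$, then $G_1 *_H G_2$ is again approximation regular and
\[
s(G_1 *_H G_2) = s(G_1) + s(G_2) - 1 + \frac{1}{|H|} .
\]

The difficulty lies in the lower bound, for which models of $G_1$ and $G_2$ have to be glued along $H$
without creating new relations. In \cite{DKP14} the two models are aligned by means of the Ornstein--Weiss
quasitiling theorem \cite{OW87}, in the sofic form due to Kerr and Li \cite{KL13}. The tiles are then regrouped
into matrix blocks of equal size, and freeness is deduced from a multiparameter version of a moment estimate of
Collins and Dykema \cite{CD11} together with concentration of measure on symmetric groups. The proof also uses the
invariance of sofic dimension under a change of generating set. Graham and Pichot \cite{GP13} found a second
route, which covers ergodic groupoids. They use Bernoulli shifts to reduce to the formula for equivalence
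relations in \cite{DKP11}, which rests in turn on the Connes--Feldman--Weiss theorem.

The proof in this paper needs only one F{\o}lner set and the inequalities of Markov and Chebyshev. It has two main steps.
First, we tile a model of $H$ by putting all translates of the F{\o}lner set in a random order and
giving each point to the first translate that contains it. The tiles are automatically disjoint, their
average invariance is given by an exact formula, and the frequency of each shape is asymptotically the same in all models.
Second, we match the tiles of two models at random, shape by shape, and follow one point along a reduced word.
With high probability every letter leads to a tile that has not been visited, and so the point does not return.
The sizes of the tiles play no role in this, and finite and infinite $H$ are treated together.

The double count over conjugating permutations and the idea of randomly permuting tiles come from \cite{DKP14},
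and our upper bound is a streamlined form of the one there. Gluing along tiles also appears in the proofs by
Collins and Dykema \cite{CD11} and by Elek and Szab\'o \cite{ES11} that amalgamation preserves soficity.
The statement of our tiling lemma is a variant of results in \cite{KL13,ES11}. Its proof borrows the first-come rule from
min-wise hashing \cite{BCFM00} and from the random partitions of C\u{a}linescu, Karloff, and Rabani \cite{CKR05},
and uses a variance estimate like that of Bowen \cite[Sect.~8]{Bow10}. Random translates of F{\o}lner
sets were used for a related purpose in \cite{BLPS99}. Revealing a random permutation along a trajectory is
the method of Broder and Shamir \cite{BS87}.

Section~\ref{S-groups} fixes the definitions. In Section~\ref{S-amalg} we prove the upper bound
(Lemma~\ref{L-upper}) and the lower bound (Lemma~\ref{L-lower}), neither of which requires regularity or finite
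generation, and deduce the formula (Theorem~\ref{T-main}). Section~\ref{S-actions} is a supplement. It shows that
coloring the tiles yields the same formula for measure-preserving actions (Theorem~\ref{T-actions}).
Earlier versions of that formula assume that $H$ is trivial \cite[Thm.~6.4]{DKP14}, that the action is
free \cite{DKP11}, or that both factors act ergodically \cite{GP13}.

\section{Sofic dimension of groups}\label{S-groups}

All groups are countable. Write $S_d$ for the group of permutations of $[d]=\{1,\dots,d\}$.
For $a,b\in S_d$ let $\rho(a,b)$ be the proportion of points at which $a$ and $b$ differ, and let
$\tr(a)$ be the proportion of points fixed by $a$. The metric $\rho$ is bi-invariant. By choosing first the
set where $b$ differs from $a$ and then the values of $b$ on it, we see that
\begin{equation}\label{E-ball}
|\{ b\in S_d : \rho(a,b)\le\delta \}| \le 2^d d^{\delta d} .
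\end{equation}

Let $G$ be a group. For a finite set $F\subseteq G$ and $\delta>0$, let $\GA_G(F,\delta,d)$ consist of the maps
$\sigma:G\to S_d$ such that $\sigma_e$ is the identity,
\[
\rho(\sigma_{st},\sigma_s\sigma_t)<\delta \quad\text{for } s,t\in F,
\qquad\text{and}\qquad
\tr(\sigma_s)<\delta \quad\text{for } s\in F\setminus\{e\} .
\]
This set is invariant under the conjugation action $(\gamma\cdot\sigma)_s=\gamma\sigma_s\gamma^{-1}$ of $S_d$.
If $\sY$ is a set of maps on $G$ and $E\subseteq G$, then $|\sY|_E$ denotes the number of their distinct restrictions to $E$.

\begin{definition}\label{D-dim}
With $E$ and $F$ ranging over the finite subsets of $G$, put
\[
s_E(G)=\inf_F\,\inf_{\delta>0}\,\limsup_{d\to\infty}\frac{\log|\GA_G(F,\delta,d)|_E}{d\log d},
\qquad s(G)=\sup_E s_E(G) .
\]
Using $\liminf$ instead defines $\slower_E(G)$ and $\slower(G)$. The numbers $s(G)$ and $\slower(G)$ are the
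{\it sofic dimension} and the {\it lower sofic dimension}, and $G$ is {\it approximation regular} if they coincide.
\end{definition}

The ratio in this definition is at most $|E|$. We use the conventions $\log 0=-\infty$, $1/\infty=0$, and
$\infty+(-\infty)=-\infty$. The last one matters only for free products with a nonsofic factor.

We say that a statement holds for all {\it good enough} $\sigma:G\to S_d$ if there are $F$, $\delta$, and $d_0$
such that it holds whenever $d\ge d_0$ and $\sigma\in\GA_G(F,\delta,d)$. A quantity is $o(1)$ if, for each $\kappa>0$,
its absolute value is less than $\kappa$ whenever the maps involved are good enough, and $o(d)$ means $o(1)d$.

Given a finite set $L\subseteq G$, call a point $x\in[d]$ {\it $L$-regular} for $\sigma$ if
$\sigma_s\sigma_t x=\sigma_{st}x$ for all $s,t\in L$ and the map $s\mapsto\sigma_s x$ is injective on $L$.
All but $o(d)$ points are $L$-regular, because for distinct $s,t\in L$ we have
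\[
\rho(\sigma_s,\sigma_t)\ge\rho(\sigma_t\sigma_{t^{-1}s},\sigma_t)-o(1)=1-\tr(\sigma_{t^{-1}s})-o(1)=1-o(1) .
\]

\begin{remark}
Definition~\ref{D-dim} is the permutation form of the definition, as in \cite[Sect.~3]{DKP14}. The word length
parameter used there is absorbed by enlarging $F$ and shrinking $\delta$, and the $2$-norm satisfies
$\|a-b\|_2^2=2\rho(a,b)$. The groupoid definition \cite[Sect.~2]{DKP14} allows the values $\varphi(s)$ of a model to be
partial permutations, which gives the same numbers. Indeed, if products and traces are respected to within
$\delta$ then $\tr(\varphi(s^{-1})\varphi(s))>1-2\delta$, so $\varphi(s)$ is undefined on at most $2\delta d$ points.
Completing each $\varphi(s)$ to a permutation and replacing $\varphi(e)$ by the identity produces a map $\sigma$
whose errors tend to zero with $\delta$. As in \eqref{E-ball}, each $\sigma|_E$ comes from at most
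$(2^d(d+1)^{2\delta d})^{|E|}$ restrictions $\varphi|_E$, and this factor disappears in the limit.
\end{remark}

\section{Free products amalgamated over an amenable subgroup}\label{S-amalg}

In this section $G=G_1*_H G_2$, and we regard $G_1$ and $G_2$ as subgroups of $G$ with intersection $H$.
The upper bound comes first. It holds whether or not $H$ is amenable.

\begin{lemma}\label{L-upper}
We have $s(G)\le s(G_1)+s(G_2)-1+1/|H|$.
\end{lemma}

\begin{proof}
Let $E\subseteq G$ and $T\subseteq H$ be finite and nonempty, and let $\kappa>0$. Choose finite sets
$E_i\subseteq G_i$ containing $T$ such that each element of $E$ is a product of elements of $E_1\cup E_2$.
Let $\sY_i=\GA_{G_i}(F_i,\delta_i,d)$ with $F_i$ and $\delta_i$ arbitrary. Take $F$ so large and $\delta$ so small
that, for large $d$, every $\sigma$ in $\sY=\GA_G(F,\delta,d)$ has the following properties: its restriction to $G_i$ lies in $\sY_i$,
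all but $\kappa d$ points are $T$-regular, and for $s\in E$ the permutation $\sigma_s$ is within $\kappa$ of the product
corresponding to a fixed factorization of $s$ over $E_1\cup E_2$. By \eqref{E-ball},
\[
|\sY|_E\le (2^d d^{\kappa d})^{|E|}\,|\sY|_{E_1\cup E_2} .
\]

Consider the map
\[
(\sigma|_{E_1\cup E_2},\gamma)\mapsto(\alpha,\beta)=(\sigma|_{E_1},(\gamma\cdot\sigma)|_{E_2}),
\qquad \sigma\in\sY,\ \gamma\in S_d .
\]
Fix $(\alpha,\beta)$ in its image. A preimage is determined by $\gamma$, which satisfies
$\gamma\alpha_t=\beta_t\gamma$ for $t\in T$. The set $B$ of points $x$ with $|\alpha(T)x|<|T|$ has at most $\kappa d$
elements. Let $C\subseteq[d]\setminus B$ be maximal such that the sets $\alpha(T)c$ for $c\in C$ are pairwise disjoint, so
that $|C|\le d/|T|$. By maximality every $x\notin B$ equals $\alpha_u^{-1}\alpha_t c$ for some $t,u\in T$ and $c\in C$, and
then $\gamma x=\beta_u^{-1}\beta_t\gamma c$. Hence $\gamma$ is determined by its values on $B\cup C$, which gives
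\[
d!\,|\sY|_{E_1\cup E_2}\le d^{\kappa d+d/|T|}\,|\sY_1|_{E_1}|\sY_2|_{E_2} .
\]
Combine the two estimates, use $\log d!\sim d\log d$, and take the infimum over $F_i$ and $\delta_i$. The result is
\[
s_E(G)\le s_{E_1}(G_1)+s_{E_2}(G_2)-1+\frac{1}{|T|}+(|E|+1)\kappa .
\]
Now bound $s_{E_i}(G_i)$ by $s(G_i)$, let $\kappa\to0$, let $T$ exhaust $H$, and take the supremum over $E$.
\end{proof}

For the lower bound we need to assemble a model of $G$ from models of the factors. Fix for each $g\in G\setminus H$
a factorization $g=g_r\cdots g_1$ whose {\it letters} $g_i$ lie alternately in $G_1\setminus H$ and $G_2\setminus H$,
with $r=1$ if $g\in G_1\cup G_2$. Given $\sigma:G_1\to S_d$ and $\omega:G_2\to S_d$, define $\sigma*\omega:G\to S_d$
as follows. On $H$ it equals $\sigma$. At $g\notin H$ its value is $a_r\cdots a_1$, where $a_i=\sigma_{g_i}$ if $g_i\in G_1$
and $a_i=\omega_{g_i}$ if $g_i\in G_2$.

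\begin{lemma}\label{L-words}
Let $F\subseteq G$ be finite and $\delta>0$. There are a finite set $K\subseteq H$ and an $\eps>0$ such that, if
$\sigma$ and $\omega$ are good enough and $\rho(\sigma_h,\omega_h)<\eps$ for all $h\in K$, then $\Omega=\sigma*\omega$
satisfies $\rho(\Omega_{st},\Omega_s\Omega_t)<\delta$ for all $s,t\in F$.
\end{lemma}

\begin{proof}
The permutations $\Omega_{st}$ and $\Omega_s\Omega_t$ arise by evaluating two words over the disjoint union
$G_1\sqcup G_2$ that represent the same element of $G$. By the presentation of $G$, these words are connected by
finitely many moves. A move either merges two adjacent letters from the same factor, or undoes such a merger, or transfers a letter
$h\in H$ from one factor to the other. Fix such a sequence for each $s,t\in F$. Let $M\ge1$ bound their lengths and let $K$ be the
set of transferred letters. By bi-invariance, a transfer changes the evaluation by less than $\eps$ and any other
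move changes it by $o(1)$. Thus $\eps=\delta/(2M)$ works.
\end{proof}

Amenability enters only through the next lemma. What matters is that the numbers $n_j$ do not depend on $\sigma$.

\begin{lemma}\label{L-tiling}
Suppose that $H$ is amenable. Let $K\subseteq H$ be finite and $0<\eps<1$. There are nonempty finite sets
$T_0,\dots,T_k\subseteq H$, a $\lambda>0$, and, for each large $d$, integers $n_0,\dots,n_k\ge\lambda d$ such that
\begin{enumerate}
\item[(a)] $\sum_j n_j|T_j\cap h^{-1}T_j|\ge(1-2\eps)d$ for all $h\in K$, and
\item[(b)] for every good enough $\sigma:H\to S_d$ there are sets $C_j\subseteq[d]$ with $|C_j|=n_j$ such that
$(t,c)\mapsto\sigma_t c$ is a bijection from $\bigsqcup_j (T_j\times C_j)$ onto $[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the F{\o}lner condition there is a nonempty finite set $T\subseteq H$ with
$|T\cap h^{-1}T|\ge(1-\eps)|T\cup h^{-1}T|$ for all $h\in K$. Give the elements of $H$ independent labels, uniformly
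distributed in $[0,1]$, and consider the random set
\[
S=\{ t\in T : e \text{ has the least label in } T^{-1}t \} .
\]
Let $h\in H$ and $t\in T\cap h^{-1}T$. Both $t$ and $ht$ lie in $S$ exactly when $e$ has the least label in
$T^{-1}t\cup T^{-1}ht$, a set of cardinality $|T\cup h^{-1}T|$. So if $T_1,\dots,T_k$ are the nonempty values that $S$
takes with positive probability, and $p_1,\dots,p_k$ are their probabilities, then
\begin{equation}\label{E-ratio}
\sum_{j=1}^k p_j|T_j\cap h^{-1}T_j|=\Eb\,|S\cap h^{-1}S|=\frac{|T\cap h^{-1}T|}{|T\cup h^{-1}T|} .
\end{equation}
Put $n_j=\lceil(1-\eps)p_j d\rceil$ for $j\ge1$, and put $T_0=\{e\}$ and $n_0=d-\sum_{j\ge1}n_j|T_j|$.
Taking $h=e$ in \eqref{E-ratio} gives $\sum_{j\ge1} p_j|T_j|=1$, so that $\eps d-k|T|\le n_0\le\eps d$. Hence a suitable
$\lambda$ exists. Taking $h\in K$ in \eqref{E-ratio} gives (a).

To prove (b), give the points of $[d]$ independent uniform labels. Assign each $x\in[d]$ to the point $c$ of least label
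among those with $x\in\sigma(T)c$, and set
\[
S_c=\{ t\in T : \sigma_t c \text{ is assigned to } c \} .
\]
The sets $\sigma(S_c)c$ are pairwise disjoint. Suppose that $c$ is $(T\cup T^{-1}T)$-regular. The points competing for $\sigma_t c$
are then $\sigma_u^{-1}\sigma_t c=\sigma_{u^{-1}t}c$ for $u\in T$, and $g\mapsto\sigma_g c$ is injective on $T^{-1}T$.
Therefore $S_c$ has the same distribution as $S$. Moreover, $S_c$ depends only on the labels in $\sigma(T^{-1}T)c$, and this
set meets $\sigma(T^{-1}T)c'$ for at most $|T|^4$ points $c'$.

For $j\ge1$, the number of regular points $c$ with $S_c=T_j$ thus has mean $(p_j-o(1))d$ and variance at most $|T|^4d$.
By Chebyshev's inequality, for good enough $\sigma$ there is a labeling for which this number is at least $n_j$ for every $j\ge1$.
Let $C_j$ consist of $n_j$ such points. The map in (b) is then injective on $\bigsqcup_{j\ge1}(T_j\times C_j)$, and we let
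$C_0$ consist of the $n_0$ points that it misses.
\end{proof}

For $c\in C_j$ we call $\sigma(T_j)c$ a {\it tile} of {\it type} $j$ with {\it center} $c$.

\begin{lemma}\label{L-gluing}
Suppose that $H$ is amenable. Let $K\subseteq H$ and $W\subseteq G\setminus H$ be finite and $0<\eps<1$.
For all good enough $\sigma:G_1\to S_d$ and $\omega:G_2\to S_d$ there are at least $d^{(1/|H|-\eps)d}$ permutations
$\gamma\in S_d$ such that
\begin{enumerate}
\item[(i)] $\rho(\sigma_h,(\gamma\cdot\omega)_h)<\eps$ for all $h\in K$, and
\item[(ii)] $\Omega=\sigma*(\gamma\cdot\omega)$ satisfies $\tr(\Omega_g)<\eps$ for all $g\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L-tiling} with $K$ and $\eps/3$ to get centers $C_j$ for $\sigma|_H$ and $C_j'$ for $\omega|_H$.
Choose bijections $\pi_j:C_j'\to C_j$ independently and uniformly at random, and define $\gamma\in S_d$ by
\[
\gamma(\omega_t c)=\sigma_t\pi_j(c) \qquad (t\in T_j,\ c\in C_j') .
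\]
No tile has more than $|H|$ points, so $\sum_j n_j\ge d/|H|$. Since $n!\ge(n/3)^n$, for large $d$ the number of equally likely values of $\gamma$ is
\[
\prod_j n_j!\ge(\lambda d/3)^{d/|H|}\ge 2d^{(1/|H|-\eps)d} .
\]
It is therefore enough to show that (i) always holds and that (ii) holds with probability at least $1/2$.

Let $h\in K$, and let $x=\omega_t c$ with $c\in C_j'$ and $t,ht\in T_j$. If $c$ and $\pi_j(c)$ are $(K\cup T_j)$-regular
for $\omega$ and $\sigma$ respectively, then
\[
\gamma\omega_h x=\gamma\omega_{ht}c=\sigma_{ht}\pi_j(c)=\sigma_h\gamma x .
\]
By Lemma~\ref{L-tiling}(a) this accounts for at least $(1-2\eps/3-o(1))d$ points $x$, which proves (i).

For (ii), observe first that if $s\in G_1\setminus H$ is fixed then $\sigma_s$ moves all but $o(d)$ points out of their own tile.
Indeed, suppose that $\sigma_s\sigma_t c=\sigma_u c$ with $t,u\in T_j$. If $c$ were $(\{s\}\cup T_j\cup sT_j)$-regular, we would have
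$st=u$ and hence $s\in H$. The same holds for $\omega_s$ when $s\in G_2\setminus H$.

Now let $\sigma$ and $\omega$ act on disjoint copies $V_1$ and $V_2$ of $[d]$. We view $\gamma:V_2\to V_1$ as a matching and write
$\bar x$ for the partner of $x\in V_1\sqcup V_2$. Let $g=g_r\cdots g_1\in W$, and let $a_i$ be $\sigma_{g_i}$ or $\omega_{g_i}$
as appropriate. Fix a point $x_0$ in the copy on which $a_1$ does not act, and put
\[
x_i=a_i\bar x_{i-1} \qquad (i=1,\dots,r) .
\]
This makes sense because the letters alternate. If each matched pair is identified with its point in $V_1$, then $\Omega_g$ sends
$\{x_0,\bar x_0\}$ to $\{x_r,\bar x_r\}$. Let $A_i$ be the event that
\[
x_0,\ \bar x_0,\ \dots,\ x_{i-1},\ \bar x_{i-1},\ x_i
\]
lie in $2i+1$ distinct tiles. Then $A_0$ is certain, and on $A_r$ the pair $\{x_0,\bar x_0\}$ is not fixed by $\Omega_g$.

Let $i<r$, and condition on values of $\bar x_0,\dots,\bar x_{i-1}$ for which $A_i$ holds. This amounts to prescribing $i$ matched pairs of tiles,
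none of which involves the tile of $x_i$. That tile is therefore matched uniformly with one of the remaining tiles of its type in the other copy.
So $\bar x_i$ is uniformly distributed on a set of at least $\lambda d-r$ points, all outside the $2i+1$ tiles already visited.
The event $A_{i+1}$ can fail in only two ways. Either $a_{i+1}$ keeps $\bar x_i$ in its own tile, which happens for $o(d)$ values of $\bar x_i$,
or it sends $\bar x_i$ into a visited tile, which happens for at most $2r\max_j|T_j|$ values. Hence
\[
1-\Pb(A_r)\le r\cdot\frac{o(d)+2r\max_j|T_j|}{\lambda d-r}=o(1) ,
\]
uniformly in $x_0$. Averaging over $x_0$ and summing over $g$ gives $\Eb\sum_{g\in W}\tr(\Omega_g)=o(1)$.
By Markov's inequality, (ii) holds with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{L-lower}
If $H$ is amenable then $\slower(G)\ge\slower(G_1)+\slower(G_2)-1+1/|H|$.
\end{lemma}

\begin{proof}
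Let $E_i\subseteq G_i$ and $F\subseteq G$ be finite and let $0<\delta<1$. Take $K$ and $\eps$ from Lemma~\ref{L-words}.
We may enlarge $K$ and shrink $\eps$, so assume that $E_2\cap H\subseteq K$ and $\eps<\delta$. Put $W=F\setminus H$.
Choose $F_i$ and $\delta_i$ so that, for large $d$, the members of $\sY_i=\GA_{G_i}(F_i,\delta_i,d)$ are good enough for
Lemmas~\ref{L-words} and~\ref{L-gluing}, with $F\cap H\subseteq F_1$ and $\delta_1\le\delta$.
If $\sigma\in\sY_1$, $\omega\in\sY_2$, and $\gamma$ is one of the permutations given by Lemma~\ref{L-gluing}, then
$\Omega=\sigma*(\gamma\cdot\omega)$ belongs to $\sY=\GA_G(F,\delta,d)$.

Let $\sigma$ and $\omega$ run over one representative for each restriction to $E_1$ and $E_2$ respectively, and consider the map
\[
(\sigma,\omega,\gamma)\mapsto(\Omega|_{E_1\cup E_2},\gamma) .
\]
The image determines $\sigma|_{E_1}=\Omega|_{E_1}$. It also determines $\omega_s$ to within $\eps$ for each $s\in E_2$, since
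$\gamma^{-1}\Omega_s\gamma$ equals $\omega_s$ if $s\notin H$ and is within $\eps$ of $\omega_s$ if $s\in K$. By \eqref{E-ball},
\[
|\sY_1|_{E_1}|\sY_2|_{E_2}\,d^{(1/|H|-\eps)d}\le(2^d d^{\eps d})^{|E_2|}\,d!\,|\sY|_{E_1\cup E_2} ,
\]
and consequently
\[
\liminf_{d\to\infty}\frac{\log|\sY|_{E_1\cup E_2}}{d\log d}
\ge\slower_{E_1}(G_1)+\slower_{E_2}(G_2)-1+\frac{1}{|H|}-(|E_2|+1)\eps .
\]
The left side does not depend on $\eps$. Let $\eps\to0$, take the infimum over $F$ and $\delta$, and then take the supremum over $E_1$ and $E_2$.
\end{proof}

\begin{theorem}\label{T-main}
If $H$ is an amenable subgroup of two approximation regular countable groups $G_1$ and $G_2$, then $G_1*_H G_2$ is
also approximation regular, and
\[
s(G_1*_H G_2)=s(G_1)+s(G_2)-1+\frac{1}{|H|} .
\]
\end{theorem}

\begin{proof}
The right side is at least $s(G)$ by Lemma~\ref{L-upper}. It is at most $\slower(G)$ by Lemma~\ref{L-lower} and the regularity of the factors.
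Since $\slower(G)\le s(G)$, all three are equal.
\end{proof}

\begin{remark}
A sofic group has $\slower\ge0$, since disjoint copies of one model, padded with a bounded number of fixed points, give models of every large size.
Lemma~\ref{L-lower} therefore includes the theorem of Elek and Szab\'o \cite{ES11} and P\u{a}unescu \cite{Pau11} that amalgamating two
sofic groups over an amenable subgroup gives a sofic group.
\end{remark}

\section{Actions of amalgamated free products}\label{S-actions}

Let a group $G$ act on a standard probability space $(X,\mu)$, preserving $\mu$. For a finite measurable partition $\cP$ of $X$ and maps
$f,f':[d]\to X$, let $\rho_\cP(f,f')$ be the proportion of points whose images under $f$ and $f'$ lie in different members of $\cP$.
This pseudometric is unchanged when both maps are precomposed with the same permutation. Let $\GA_G(F,\cP,\delta,d)$ consist of
those $\sigma\in\GA_G(F,\delta,d)$ that have a {\it witness}, meaning a map $f:[d]\to X$ with
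\[
\bigl|\,|f^{-1}(P)|/d-\mu(P)\bigr|<\delta \quad\text{for } P\in\cP,
\qquad
\rho_\cP(f\sigma_s,sf)<\delta \quad\text{for } s\in F .
\]
We define $s(G,X)$, $\slower(G,X)$, and approximation regularity by using these sets in Definition~\ref{D-dim}, with a further infimum over $\cP$.
From now on ``good enough'' and $o(1)$ refer to pairs $(\sigma,f)$ and involve $\cP$ as well.

This is the description of the sofic dimension of an action given in \cite[Prop.~5.3]{DKP14}, which we adopt as the definition.
There the witness appears as the homomorphism $p\mapsto p\circ f$ from a finite-dimensional subalgebra of $L^\infty(X,\mu)$ to $\Cb^d$,
and its restriction to a fixed finite partition $\cQ$ is counted along with $\sigma|_E$. That changes the count by a factor of at most $|\cQ|^d$,
which has no effect on the limit.

\begin{theorem}\label{T-actions}
Let $G=G_1*_H G_2$ with $H$ amenable, and let $G\curvearrowright(X,\mu)$ be a measure-preserving action. Then
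\begin{align*}
s(G,X)&\le s(G_1,X)+s(G_2,X)-1+1/|H| ,\\
\slower(G,X)&\ge\slower(G_1,X)+\slower(G_2,X)-1+1/|H| .
\end{align*}
In particular, if the actions of $G_1$ and $G_2$ are approximation regular, then so is the action of $G$, and both inequalities are equalities.
\end{theorem}

\begin{proof}
The new sets of models are invariant under conjugation, since $f\gamma^{-1}$ is a witness for $\gamma\cdot\sigma$. A witness for $\sigma$
also serves for its restrictions to $G_1$ and $G_2$. So the proof of Lemma~\ref{L-upper} applies as it stands and gives the first inequality.

For the second, we claim that Lemma~\ref{L-gluing} holds for good enough pairs $(\sigma,f)$ and $(\omega,f')$ with the additional conclusion
\begin{enumerate}
\item[(iii)] $\rho_\cR(f\gamma,f')<\eps$,
\end{enumerate}
where $\cR$ is any finite measurable partition given in advance. In the proof of Lemma~\ref{L-tiling}, let the types $j\ge1$ index the pairs
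$(T_j,Q_j)$ in which $T_j$ is a nonempty subset of $T$, $Q_j$ is a member of $\bigvee_{t\in T}t^{-1}\cR$, and
$p_j=\Pb(S=T_j)\mu(Q_j)$ is positive. Identity \eqref{E-ratio} is unaffected. The number of regular points $c$ with $S_c=T_j$ and $f(c)\in Q_j$
has mean $(p_j+o(1))d$ and variance at most $|T|^4d$. We thus obtain Lemma~\ref{L-tiling} with $f(C_j)\subseteq Q_j$ for $j\ge1$, and likewise
with $f'(C_j')\subseteq Q_j$.

Run the proof of Lemma~\ref{L-gluing} with these tilings. If $j\ge1$, $t\in T_j$, and $c\in C_j'$, then $tf'(c)$ and $tf(\pi_j(c))$ lie in the same
member of $\cR$. For all but $o(d)$ of the points $x=\omega_t c$, that member also contains $f'(x)$ and $f(\gamma x)=f(\sigma_t\pi_j(c))$.
The tiles of type $0$ cover at most $\eps d/3$ points, so (iii) holds for every choice of the $\pi_j$. This proves the claim.

Now let $F$, $\cP$, and $\delta$ be given. For $g=g_r\cdots g_1\in F\setminus H$ put $v_i=g_r\cdots g_{i+1}$, so that $v_0=g$ and $v_r=e$.
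Choose $\cR$ refining all of the partitions $v_i^{-1}\cP$ that arise, and take $\eps<\delta/(2r)$ for all of the lengths $r$ that arise.
We check that $f$ is a witness for $\Omega=\sigma*(\gamma\cdot\omega)$ when (iii) holds and the pairs are good enough.
The condition on measures and the conditions for $s\in F\cap H$ are inherited from $(\sigma,f)$. For $g\in F\setminus H$ we have
$\Omega_g=\Omega_{g_r}\cdots\Omega_{g_1}$, and the triangle inequality applied to the maps $v_if\Omega_{g_i}\cdots\Omega_{g_1}$ gives
\[
\rho_\cP(f\Omega_g,gf)\le\sum_{i=1}^r\rho_\cP(v_if\Omega_{g_i},v_{i-1}f) .
\]
If $g_i\in G_1$, the $i$th term is at most $\rho_\cR(f\sigma_{g_i},g_if)=o(1)$. If $g_i\in G_2$, it equals
$\rho_\cP(v_if\gamma\omega_{g_i},v_{i-1}f\gamma)$, and replacing $f\gamma$ by $f'$ in both places bounds it by
$2\eps+\rho_\cR(f'\omega_{g_i},g_if')=2\eps+o(1)$. The sum is therefore less than $\delta$.

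Thus the maps $\Omega$ built in the proof of Lemma~\ref{L-lower} now lie in $\GA_G(F,\cP,\delta,d)$, provided that each $\sY_i$ is taken to be a set
$\GA_{G_i}(F_i,\cP_i,\delta_i,d)$ of good enough models. The count in that proof yields the second inequality.
\end{proof}

\end{document}
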